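# Rigorous Freezing and Robust Chaos in Networks of Duffing Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that delay-coupled modified Duffing oscillators, each chaotic and sign-alternating in isolation, have about $e^{0.27N}$ chaotic attractors on which every sign is frozen. We prove that frozen chaos occurs in the same equations, on an open set of parameters independent of the network size $N$. For pseudo-inverse interactions near full load, $2^{N-o(N)}$ sign vectors carry such an attractor, which is the largest possible exponential rate. Every trajectory near these attractors has a positive Lyapunov exponent. For self-feedback plus sparse random interactions of fixed strength, the rate is arbitrarily close to $\ln 2$ and the chaos is extensive.

---

A chaotic trajectory is unstable at all times, whereas a frozen one keeps a memory of its initial state forever. Simulations can suggest that a network does both, but they cannot exclude a rare sign flip, or a late collapse onto a periodic orbit. The question is a serious one, since chaos in random networks of bistable units can be a long transient [1].

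Peleg, Zigzag, Kinzel and Kanter [2] found numerically about $e^{0.2N}$ frozen chaotic attractors in networks of sign-preserving units. Peleg, Kinzel and Kanter [3] then considered oscillators whose sign alternates in isolation. They estimated $e^{0.27N}$ attractors for $P=0.4N$ stored patterns, and left open the scaling for random interaction matrices. Symmetry breaking has been proved for small systems of coupled expanding maps [4], but we know of no proof of the phenomenon of Ref. [3].

In this letter we prove it, in a parameter region different from the simulated one. The mechanism is frustration. A unit whose sign opposes its local field becomes soft, and the drive and the delay then create a Lorenz attractor inside one potential well. We use three known facts: the Shimizu–Morioka system is a normal form near multipliers $(-1,-1,1)$ [5], it has a Lorenz attractor [6], and such chaos survives periodic perturbations [7]. Our task is to realize this normal form in the oscillator, and to do so for exponentially many sign vectors at once, with estimates uniform in $N$.

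The unit is the modified Duffing oscillator of Ref. [3],
$$\ddot x=\mathcal F(x)=-\delta\dot x-\beta x-\alpha x^3+\gamma\cos(\omega t)\operatorname{sgn}x,\qquad \alpha,\gamma,\delta>0>\beta. \tag{1}$$
For a weak drive and a shallow barrier it is chaotic through grazing, a mechanism due to Nordmark [8]. Below, $c$ and $C$ denote positive constants that never depend on $N$.

**Proposition 1.** *Let $\delta,\omega$ lie in a compact subset of $(0,\infty)$, and let $\mu=\alpha\gamma^2$ and $\hat\beta=|\beta|/\mu$ be small enough. Then almost every trajectory of Eq. (1) changes sign infinitely often and has a positive Lyapunov exponent.*

*Proof.* We first discard the trajectories that reach $x=\dot x=0$. Those that first do so during $[t,t+\iota]$ lie at time $t$ in a box of area $O(\iota^3)$. Areas change by the factor $e^{-\delta t}$, so summing over $O(1/\iota)$ intervals shows that they form a null set.

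Put $z=x/\gamma$ and $X=\sqrt\mu\,z$. The function $V=\frac12[(\delta X+\dot X)^2+\dot X^2+X^4]$ obeys $\dot V\le-\frac\delta2(X^4+\dot X^2)+C\mu^{2/3}$. Hence eventually $|X|\le C\mu^{1/6}$, that is, $\mu|z|^3\le C$.

Let $p$ be the zero-mean periodic solution of $\ddot p+\delta\dot p=\cos\omega t$, with amplitude $\varrho$. Put $r=|z|$ and $w=r-p$. If $z$ crosses zero at times $t_j$ with speeds $v_j$, then
$$\ddot w+\delta\dot w=-\mu(r^3-\hat\beta r)+\sum_j2v_j\,\delta_{t_j}. \tag{2}$$
The kicks are positive, so eventually $\dot w\ge-C$. This bounds the $v_j$, and hence $|\dot w|$. The quantity $w+\dot w/\delta$ is then within $C$ of $r$. It is at most $C$ just after a crossing, and between crossings it decreases at a definite rate when $r\ge2$. So eventually $r\le C$, and Eq. (2) gives $\dot w\ge-C\mu$.

At each minimum of $p$ we have $w\ge\varrho$. Therefore $w\ge\varrho-C\mu$ at all late times, and crossings occur only within $C\sqrt\mu$ of a minimum of $p$. There $v_j\le C\sqrt\mu$ and $\cos\omega t\ge c$. The force is repulsive, so there is at most one crossing per period. The mean of $r$ is at least $\varrho-C\mu$, so integrating Eq. (2) gives $\sum_{t_j\le t}v_j\ge c\mu t-O(1)$. There are thus at least $c\sqrt\mu\,t-O(1)$ crossings up to time $t$.

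For a solution $J$ of the variational equation, $R=\dot J/J$ obeys $\dot R=-R^2-\delta R+O(\mu)$ between crossings. At a crossing it jumps by $2\cos(\omega t_j)/v_j\ge c/\sqrt\mu$. Starting from $R=0$, it stays above $-C\mu$, and each crossing adds at least $c$ to $\int R\,dt$. The Lyapunov exponent is at least $c\sqrt\mu-C\mu>0$. ∎

The network is
$$\ddot x_i=(1-\epsilon)\mathcal F(x_i)+\epsilon\sum_jW_{ij}x_j(t-\tau). \tag{3}$$
The pseudo-inverse matrix $W$ [9] is the orthogonal projection onto the span of $P$ independent uniform patterns $\boldsymbol\xi^\mu\in\{\pm1\}^N$, with its diagonal included as in Ref. [3]. The case $N=1$, $W=1$ is a single unit with self-feedback.

We say that $s\in\{\pm1\}^N$ *carries a frozen chaotic attractor* if some closed bounded set of initial states has the following properties.

- An iterate of the stroboscopic map sends the set into its interior.
- Every trajectory from the set has $\operatorname{sgn}x_i(t)=s_i$ for all $i$ and all $t\ge0$.
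- Every such trajectory has $\lambda=\liminf t^{-1}\ln\|D\Phi_t\|>0$, where $\Phi_t$ is the solution map.

The attractor is the maximal invariant subset. Different sign vectors give disjoint attractors.

**Theorem 1.** *Fix $\alpha>0$ and $0<\epsilon<1$. There are a nonempty open set of parameters $(\beta,\gamma,\delta,\omega,\tau)$ and constants $c,\lambda_0>0$ for which the following hold.*

*(a) Almost every trajectory of the isolated unit is chaotic and changes sign infinitely often.*

*(b) The unit with self-feedback has a stable periodic orbit of each sign.*

*(c) Let $W$ be the pseudo-inverse matrix with $N^{2/3}\le N-P\le cN/\ln N$. With probability tending to one, at least*
$$2^{N-2}\exp\Big(-\frac{N}{2(N-P)}\Big)=2^{N-o(N)}$$
*sign vectors carry a frozen chaotic attractor with $\lambda\ge\lambda_0$. Their overlaps with all stored patterns are at most $3\sqrt{\ln N/N}$ in modulus. Moreover, all but $o(2^N)$ sign vectors carry a stable frozen periodic orbit.*

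**Theorem 2.** *Fix $\alpha>0$ and $0<\epsilon<1$. There are a nonempty open set of parameters on which (a) and (b) hold, and constants $D_0,\lambda_0>0$, with the following property. Take a $D$-regular graph with $D\ge D_0$ and $N\ge2D^4$, in which any two vertices have at most $\sqrt D$ common neighbors. Let $W=1+J$, where $J_{ij}=J_{ji}=\pm1/(2D)$ on the edges, with arbitrary signs, and $J_{ij}=0$ otherwise. Then at least*
$$2^Ne^{-2N/D^3}$$
*sign vectors carry a frozen chaotic attractor. Along every trajectory near these attractors, $2m$-dimensional volumes grow at rate at least $2m\lambda_0$, where $m=\lfloor N/2D^4\rfloor$.*

For fixed $D\ge D_0$, random regular graphs satisfy the neighbor condition with probability tending to one.

To prove the theorems we rescale time and amplitude, keeping the letters $t,\omega,\tau$. Writing $f_\tau(t)=f(t-\tau)$, Eq. (3) becomes
$$\ddot u_i+d\dot u_i+u_i^3-au_i=g\cos(\omega t)\operatorname{sgn}u_i+k(Wu_\tau)_i,\qquad\tau=\frac{5\pi}{3\nu},\quad\nu=\frac1{\sqrt2}. \tag{4}$$
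For fixed $\alpha$ and $\epsilon$, the positive numbers $(d,a,g,k,\omega)$ are smooth coordinates on the parameter space. We work near
$$d=d_0=\sqrt{3/2},\qquad\omega=2\nu,\qquad k=1,\qquad a=g=0.$$
Proposition 1 applies when $g$ and $a/g^2$ are small.

In a state frozen at $s$, the amplitudes $y_i=s_iu_i$ obey Eq. (4) with the signum replaced by 1 and $W$ replaced by $V_{ij}=s_iW_{ij}s_j$. The state of a unit is its history, position and velocity, an element of $\mathcal H=L^2[-\tau,0]\times\mathbb R^2$. For $p\in\{2,\infty\}$, let $\|b\|_t$ be the $\ell^p(\mathcal H)$ norm of the state of a vector $b$ at time $t$.

**Lemma 1.** *There is $\rho_0>0$ with the following property. Suppose $\|V\|_p\le3/2$, $q(t)$ is diagonal, and $|q_j-3|,|d-d_0|,|k-1|\le\rho_0$. Then solutions of $\ddot b+d\dot b+qb=kVb_\tau+f$ satisfy*
$$\|b\|_t\le Ce^{-ct}\|b\|_0+C\|f\|,$$
*where $\|f\|$ is the largest $\ell^p(L^2)$ norm of $f$ over a time window of length $\tau$.*

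*Proof.* The Green function of $\partial_t^2+d_0\partial_t+3$ is a damped sine with $L^1$ norm $\frac13\coth\frac{\pi}{2\sqrt7}$. This is less than $\frac23$, because $e^{\pi/\sqrt7}>3$. Convolving it with $(3-q)b+kVb_\tau$ is therefore a contraction in the supremum norm. It remains one for nearby $d$, and after inserting a weight $e^{ct}$ with small $c$. Summing the Neumann series gives the estimate. ∎

The same contraction gives a periodic solution $Y$ near 1 of
$$\ddot Y+d\dot Y+Y^3-aY=g\cos\omega t+kY_\tau,$$
smooth in the parameters and stable by Lemma 1. This proves (b). Each stored pattern likewise gives a stable periodic Mattis state $\boldsymbol\xi^\mu Y$. More generally, when $\|W\|_p\le3/2$, a frozen trajectory with all $y_i$ close to 1 cannot be chaotic. Some unit must be pushed away from that value.

Put $\mathcal L=\partial_t^2+d\partial_t+3Y^2-a$. On periodic functions, let $\mathcal G_0$ be the inverse of $\mathcal L$ and $\mathcal G_1$ the inverse of $f\mapsto\mathcal Lf-kf_\tau$. The contraction shows that both exist and have bounded integral kernels. Put $H=\mathcal G_0(kY_\tau)$.

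A frustrated unit will feel a field $-\chi F(t)$, where $\chi$ is a constant and
$$F=k(Y-H)_\tau\ \ \text{(Theorem 1)},\qquad F=kY_\tau\ \ \text{(Theorem 2)}.$$
Its equation is
$$\ddot y+d\dot y+y^3-ay=g\cos\omega t+ky_\tau-\chi F(t). \tag{5}$$

We expand in $g$ at the base point. The first harmonic of $Y$ has coefficient $Y_1=(3-\omega^2+id\omega-e^{-i\omega\tau})^{-1}$, so $|Y_1|=1/\sqrt3$. The mean of $H$ is $1/3$, and its first harmonic obeys $(1+i\sqrt3)H_1=(e^{-i\omega\tau}-2)Y_1$. Hence, in both cases,
$$F/\langle F\rangle=1+g\operatorname{Re}(f_1e^{i\omega t})+O(g^2),\qquad h|f_1|\le\tfrac56,\qquad h:=\tfrac{2}{3\sqrt3}. \tag{6}$$

We compare Eq. (5) with the flow $\varphi_t$ of the Shimizu–Morioka system
$$X_1'=X_2,\qquad X_2'=(1-X_3)X_1-\lambda_*X_2,\qquad X_3'=-\alpha_*X_3+X_1^2. \tag{7}$$
Capiński, Turaev and Zgliczyński [6] proved, with computer assistance, the following. For an open set of $\lambda_*,\alpha_*>0$, this flow has a bounded trapping domain with a continuous invariant splitting $E^s\oplus E^c$. The line $E^s$ is exponentially contracted and dominated by the plane $E^c$, and areas in $E^c$ expand exponentially. Fix such parameters, and let $\Lambda$ be the maximal invariant set.

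Different units will follow different orbits, so we need a gap that is uniform over $\Lambda$. The divergence is $-\lambda_*-\alpha_*$ and areas in $E^c$ expand, so $\|D\varphi_t|_{E^s}\|\le Ce^{-(\alpha_*+\lambda_*)t}$.

For every ergodic measure on $\Lambda$, both exponents in $E^c$ are at least $-\alpha_*$. For a measure not supported at an equilibrium, one is zero and their sum is positive. At the origin they are the two largest eigenvalues, and $-\alpha_*$ is an eigenvalue. The other two equilibria have no positive real eigenvalue, so if they belong to $\Lambda$, then $E^c$ corresponds to an unstable complex pair.

Uniform growth rates of continuous subadditive cocycles are determined by ergodic measures [10]. Hence $\|(D\varphi_t|_{E^c})^{-1}\|\le Ce^{(\alpha_*+\lambda_*/2)t}$ on $\Lambda$.

Extend the splitting continuously near $\Lambda$, and use a metric that makes it orthogonal. Take $L$ large, and then a small compact neighborhood $\mathcal D$ of $\Lambda$ with $\varphi_L(\mathcal D)\subset\operatorname{int}\mathcal D$. On $\mathcal D$, the diagonal blocks $A^c,A^s$ of $D\varphi_L$ satisfy
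$$|\det A^c|\ge4,\qquad\sup\|A^s\|\cdot\sup\|(A^c)^{-1}\|\le\tfrac14. \tag{8}$$
The off-diagonal blocks can be made as small as we wish by shrinking $\mathcal D$.

**Lemma 2.** *Let $\vartheta>0$. For all small $\eta>0$ there are a parameter point with $k=1$ and $a=0$ within $O(\eta)$ of the base point, a constant $\chi=h/\langle F\rangle+O(\eta^2)$, and affine coordinates $(X,v)$ on $\mathcal H$ with $X\in\mathbb R^3$, such that the following holds on a neighborhood of that parameter point.*

*An iterate $\Phi$ of the stroboscopic map of Eq. (5), over a time $T$ of order $1/\eta$, is within $\vartheta$ of $(X,v)\mapsto(\varphi_L(X),0)$ in $C^1$ on $\mathcal D\times\{\|v\|\le1\}$. During this time $y=1/\sqrt3+O(\eta)$.*

*Proof.* At the base point, with $\chi F=h$, the equilibrium $y=1/\sqrt3$ has characteristic function
$$\Delta(z)=z^2+d_0z+1-e^{-z\tau}.$$
Let the delay increase from 0, where the roots are $0$ and $-d_0$. The root 0 remains simple, and roots with $\operatorname{Re}z\ge0$ remain bounded. A nonzero root $iz'$ on the imaginary axis requires $|1-z'^2+id_0z'|=1$, so $z'=\pm\nu$. It then requires $e^{-i\nu\tau}=e^{i\pi/3}$, which first happens at our value of $\tau$. So $0$ and $\pm i\nu$ are the only roots with $\operatorname{Re}z\ge0$. They are simple, since
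$$\Delta'(0)=d_0+\tau>0,\qquad\operatorname{Im}\Delta'(i\nu)=2\nu+\tau\sqrt3/2>0.$$

Take $g=\eta G$, $d=d_0+\eta d_1$, $\omega=2\nu+2\eta\Omega$ and $\chi\langle F\rangle=h-\eta^2M$. Then
$$h+g\cos\omega t-\chi F=\eta^2M+\eta r(t),$$
where $r$ is periodic with zero mean. Let $R$ be the zero-mean periodic solution of $\ddot R+d\dot R+R-R_\tau=r$. By Eq. (6),
$$R=2\operatorname{Re}(\rho e^{i\omega t})+O(\eta),\qquad\rho=\frac{G(1-hf_1)}{2\Delta(2i\nu)}\ne0.$$
The substitution $y=1/\sqrt3+\eta(R+\zeta)$ gives
$$\ddot\zeta+d_0\dot\zeta+\zeta-\zeta_\tau=\eta\big[M-d_1\dot\zeta-\sqrt3(\zeta+R)^2\big]+O(\eta^2).$$

Decompose the state along the spectrum of the left side [11]. Let $Z$ be the coefficient of the zero mode, $Ae^{i\omega t/2}$ that of the mode $i\nu$, and $v$ the exponentially stable remainder. The right side drives the two modes with factors $1/\Delta'(0)$ and $1/\Delta'(i\nu)$.

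While $(Z,A)$ is bounded, variation of constants gives $\|v(t)\|\le Ce^{-ct}+C\eta$. Over times of order $1/\eta$, the remainder therefore changes $(Z,A)$ by $O(\eta)$. The same bounds hold for derivatives with respect to the initial state. First-order averaging [12], applied to the equation and its variational equation, shows that $(Z,A)$ follows, with $C^1$ error $O(\eta)$, the system
$$\dot Z=\frac{M-\sqrt3(Z^2+2|A|^2+2|\rho|^2)}{\Delta'(0)},\qquad\dot A=-i\Omega A-\frac{i\nu d_1A+2\sqrt3(ZA+\rho\bar A)}{\Delta'(i\nu)}$$
in the slow time $\eta t$.

Write $c_0=\sqrt3/\Delta'(0)>0$ and $c_1+ic_2=2\sqrt3/\Delta'(i\nu)$, so that $c_2<0$. Choose $G>0$ so that $|(c_1+ic_2)\rho|=1$. Put $M=\sqrt3(Z_0^2+2|\rho|^2)$ and $Z=Z_0-w$. After a constant rotation of $A$,
$$\dot A=(\mu_1+i\mu_2)A+i\bar A+(c_1+ic_2)wA,\qquad\dot w=c_0(-2Z_0w+w^2+2|A|^2).$$
Since $\Delta'(i\nu)$ is not real, $(\Omega,d_1)$ can be chosen to give any value of $\mu_1+i\mu_2$. For small $\kappa>0$, set
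$$\mu_1=-\frac{\kappa\lambda_*}2,\qquad\mu_2=-1+\frac{\kappa^2}2\Big(1+\frac{\lambda_*^2}4\Big),\qquad2c_0Z_0=\kappa\alpha_*,$$
$$A=\sqrt{\frac{\kappa^3}{4c_0|c_2|}}\,\Big[X_1+\frac{i\kappa}2\Big(X_2+\frac{\lambda_*}2X_1\Big)\Big],\qquad w=\frac{\kappa^2X_3}{2|c_2|}.$$
In the time $\kappa\eta t$, substitution gives Eq. (7) up to polynomial terms with coefficients $O(\kappa)$.

Choose $\kappa$ small, then $\eta$ small, and let $T$ be the multiple of $4\pi/\omega$ nearest to $L/(\kappa\eta)$. This proves the claim at one parameter point. For $T>\tau$ the solution map depends continuously on the parameters in $C^1$, which gives a neighborhood. ∎

We fix $\vartheta$ and $\eta$ small, and intersect a small such neighborhood with $a>0$. On the resulting open set $g$ and $a/g^2$ are small, so (a) holds. Note that $\chi\approx1/\sqrt3$ for Theorem 1, and $\chi\approx h<1/2$ for Theorem 2.

We now place soft units in a network. Let $W$ be symmetric, $I$ a set of $m\ge1$ units, and $B$ its complement. Let either $p=\infty$, or $p=2$ and $m=1$. Call $s$ *$\theta_0$-admissible* if the following conditions hold.

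- **(A1)** In both $\ell^2$ and $\ell^p$, the matrix $W$ has norm at most $3/2$, and the columns of $W-1$ indexed by $I$ form a matrix of norm at most $\theta_0$.
- **(A2)** There are $2\pi/\omega$-periodic functions $\bar y_j$, $j\in B$, with $|\bar y_j-Y|\le\theta_0$, such that at all times
$$\big\|\ddot{\bar y}+d\dot{\bar y}+\bar y^3-a\bar y-g\cos\omega t-kV_{BB}\bar y_\tau\big\|_p\le\theta_0,\qquad\big\|kV_{IB}\bar y_\tau+\chi F\big\|_\infty\le\theta_0 .$$

**Lemma 3.** *There is $\theta_0>0$, independent of $N$ and $m$, such that every $\theta_0$-admissible $s$ carries a frozen chaotic attractor. Along all trajectories in its trapping region, $2m$-dimensional volumes grow at rate at least $m\ln2/T$. In particular, $\lambda\ge\ln2/(2T)$.*

*Proof.* Put $b=y_B-\bar y$, and consider the region
$$X_i\in\mathcal D,\quad\|v_i\|\le1\quad(i\in I),\qquad\|b\|_0\le\rho_1.$$
As long as $b$ stays small and the soft units stay bounded, $b$ obeys the equation of Lemma 1 with $q=y^2+y\bar y+\bar y^2-a$ and $\|f\|\le C\theta_0$. Hence $\|b\|_t\le Ce^{-ct}\rho_1+C\theta_0$.

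Each soft unit then obeys Eq. (5) with an input error at most $C(\rho_1+\theta_0)$. By Gronwall's inequality, it stays within $C_\eta(\rho_1+\theta_0)$ of the uncoupled solution up to time $T$. Choose $\rho_1$ small and then $\theta_0\ll\rho_1$. The estimates continue to time $T$, all $y_i$ remain positive, and the region is mapped into its interior, since $Ce^{-cT}$ is small.

We estimate the derivative of this map in $\ell^2(\mathcal H)$. By (A1) and the symmetry of $W$, all couplings that involve a soft unit, apart from its unit self-feedback, have norm $O(\theta_0)$. Up to an error $C_\eta(\rho_1+\theta_0)$, the derivative is therefore the direct sum of the $m$ blocks $D\Phi$ and a block for $B$. The last block has norm at most $Ce^{-cT}$, by Lemma 1.

Split the tangent space into $U=\bigoplus_{i\in I}E^c(X_i)$ and its complement. By Lemma 2, the derivative is
$$\operatorname{diag}(\mathsf A,\mathsf S)+\mathsf E,\qquad\mathsf A=\bigoplus_iA^c(X_i),\qquad\mathsf S=\bigoplus_iA^s(X_i)\oplus0.$$
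Making $\mathcal D$, $\vartheta$, $\eta$, $\rho_1$ and $\theta_0$ small in this order ensures $\|\mathsf E\|\,\|\mathsf A^{-1}\|\le1/8$. Also, Eq. (8) gives $\|\mathsf S\|\,\|\mathsf A^{-1}\|\le1/4$.

Consider the graph over $U$ of a linear map of norm at most 1. On this graph the $U$-component of the derivative is $\mathsf A(1+\mathsf K)$, with $\|\mathsf K\|\le1/4$. The image is again a graph, of norm at most $(\frac14+\frac14)\frac43<1$. The volume of its projection on $U$ is multiplied by at least $4^m(3/4)^{2m}\ge2^m$. Iteration proves the lemma. ∎

It remains to count admissible sign vectors. For the pseudo-inverse matrix, the difficulty is that every local field depends nonlinearly on all the signs. Put $Q=1-W$, and label the units so that $\sigma^2=Q_{11}$ is the largest diagonal entry. Every row of $Q$ has norm at most $\sigma$.

**Lemma 4.** *For small $\theta>0$ there is $c_\theta>0$ with the following property. Suppose $N$ is large, $\sigma^2\ln N\le c_\theta$, and $|Q_{1j}|\le\theta^2\sigma^2$ for $j\ne1$. Then at least $2^{N-2}e^{-\chi^2/\sigma^2}$ sign vectors are $C\theta^2$-admissible with $I=\{1\}$ and $p=2$, and have overlaps at most $3\sqrt{\ln N/N}$ with the patterns. All but $o(2^N)$ sign vectors carry a stable periodic orbit. The constant $C$ does not depend on $\theta$.*

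*Proof.* We may assume $\sigma\le\theta^2$. In a frozen state, the substitution $u=sY+v$ turns Eq. (4) into
$$\mathcal Lv-kWv_\tau=-kY_\tau Qs-n,\qquad n_j=3s_jYv_j^2+v_j^3.$$
Multiply $n_j$ by a smooth even cutoff equal to 1 for $|v_j|\le\theta$ and 0 for $|v_j|\ge2\theta$. Then, with primes denoting derivatives in $v_j$,
$$|n_j|\le C\theta^2,\qquad|n_j'|\le C\min(|v_j|,\theta),\qquad|n_j''|\le C.$$
Projecting with $Q$ and $W$, periodic solutions of the truncated equation satisfy
$$v=-HQs-\mathcal G_1n-(\mathcal G_0-\mathcal G_1)\psi,\qquad\psi=Qn. \tag{9}$$
This is a contraction in $\sup_t\ell^2$. It has a unique solution for every $s$, and the solution is odd in $s$.

We first bound the dependence on $s$. Let $\partial_jf=\frac12(f|_{s_j=1}-f|_{s_j=-1})$ and $|\nabla f|^2=\sum_j(\partial_jf)^2$. Define matrices $\Gamma_{lj}=\partial_jv_l$ and $\mathsf N_{lj}=\partial_jn_l$. Then
$$\Gamma=-HQ-\mathcal G_1\mathsf N-(\mathcal G_0-\mathcal G_1)Q\mathsf N,$$
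$$\mathsf N_{lj}=n_l'\Gamma_{lj}+O(\Gamma_{lj}^2)+O(\theta^2)\delta_{lj},\qquad|\mathsf N_{lj}|\le C\theta|\Gamma_{lj}|+C\theta^2\delta_{lj}.$$
Let $\mathsf r$ and $\mathsf c$ be the largest row and column norms of $\Gamma$. All norms here include a supremum over time. By Schur's test, a matrix with entries $O(\Gamma_{lj}^2)$ has operator norm at most $C\mathsf r\mathsf c$. The relations above give
$$\mathsf c\le C(\sigma+\theta\mathsf c+\theta^2),\qquad\mathsf r\le C(\sigma+\theta\mathsf r+\theta^2+\sigma\|\mathsf N\|),$$
$$\|\Gamma\|\le C(1+\|\mathsf N\|),\qquad\|\mathsf N\|\le C(\theta\|\Gamma\|+\mathsf r\mathsf c+\theta^2).$$
For small $\theta$ they yield, in turn, $\mathsf c\le C\theta^2$, $\|\mathsf N\|\le C(\theta+\theta^2\mathsf r)$, $\mathsf r\le C\theta^2$ and $\|\Gamma\|\le C$. Since $\nabla\psi_i$ is row $i$ of $Q\mathsf N$, for every $s$ and $t$ we have
$$|\nabla\psi_i|\le C\Big(\sum_lQ_{il}^2\min(v_l^2,\theta^2)\Big)^{1/2}+C\sigma\theta^2\le C\sigma. \tag{10}$$

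We use the following concentration inequality [13]. If the signs are independent and $|\nabla f|\le\ell$ everywhere, then $\operatorname{Var}f\le\ell^2$ and $\Pr(|f-\mathbb Ef|>x)\le2e^{-x^2/8\ell^2}$.

To frustrate unit 1, bias the signs. Put $\mathsf m=\chi Qe_1/\sigma^2$. Then
$$Q\mathsf m=\mathsf m,\qquad\mathsf m_1=\chi,\qquad|\mathsf m_j|\le\theta^2\ \ (j\ne1),\qquad\|\mathsf m\|_2=\chi/\sigma.$$
For $0\le z\le1$, let $\mathbb E_z$ refer to independent signs with means $z\mathsf m_j$, and put $E(z)=\sup_{i,t}|\mathbb E_z\psi_i(t)|$. Oddness gives $E(0)=0$.

By Eq. (9) and the variance bound, $(\mathbb E_zv_l^2)^{1/2}\le C(\theta^2+E(z))$ for $l\ne1$. The term $l=1$ contributes at most $C\sigma^2$ to Eq. (10), because $|Q_{i1}|\le\sigma^2$. Therefore
$$\Big|\frac{d}{dz}\mathbb E_z\psi_i\Big|=\Big|\sum_j\mathsf m_j\,\mathbb E_z\partial_j\psi_i\Big|\le\frac\chi\sigma\,\mathbb E_z|\nabla\psi_i|\le C(\theta^2+E(z)).$$
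Gronwall's inequality gives $E(1)\le C\theta^2$.

Apply concentration to $(Qs)_i$ and to the $L^1$ norm of $\psi_i$ over one period. For small $c_\theta$, with biased probability $1-o(1)$,
$$|(Qs)_i-\mathsf m_i|\le\theta^2,\qquad\|\psi_i\|_{L^1}\le C\theta^2\qquad\text{for all }i.$$
Since $\mathsf m\cdot\boldsymbol\xi^\mu=0$, Hoeffding's inequality gives the overlap bound with probability $1-o(1)$. Also $s_1=1$ with probability $(1+\chi)/2>3/4$. Let $\mathcal E$ be the intersection of these events. Its biased probability is at least $1/2$.

On $\mathcal E$, Eq. (9) gives $|v_j|\le C\theta^2<\theta$ for $j\ne1$, so the cutoff is inactive there. Take $\bar y_j=s_ju_j$. The first residual in (A2) is just the omitted input from the bounded function $u_1$, and its norm is $O(\sigma)$. Since $Qu=(Y-H)Qs-\mathcal G_0\psi$, we also have
$$\sum_{j\ne1}V_{1j}\bar y_j=-(Qu)_1+\sigma^2u_1=-\chi(Y-H)+O(\theta^2).$$
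This is the second condition in (A2). Condition (A1) holds because $\|W\|_2=1$ and $\|Qe_1\|_2=\sigma$.

The density of the biased law with respect to the uniform law has second moment $\prod_j(1+\mathsf m_j^2)\le e^{\chi^2/\sigma^2}$. By the Cauchy–Schwarz inequality, $\mathcal E$ has uniform probability at least $\frac14e^{-\chi^2/\sigma^2}$.

Finally, at $z=0$ the same estimates make the cutoff inactive at every site, with probability $1-o(1)$. Then $u$ is an exact periodic solution, and it is stable by Lemma 1. ∎

*Proof of Theorem 1(c).* Put $K=N-P$. We check the hypotheses of Lemma 4. Let $\Xi$ be the $N\times P$ pattern matrix, with rows $\xi_i$. Put $\mathsf M=\Xi^{\mathsf T}\Xi$ and $\mathsf M_i=\mathsf M-\xi_i\xi_i^{\mathsf T}$. The Sherman–Morrison formula gives
$$Q_{ii}=\frac1{1+\xi_i^{\mathsf T}\mathsf M_i^{-1}\xi_i},\qquad\frac{|Q_{ij}|}{Q_{ii}}=|\xi_j^{\mathsf T}\mathsf M_i^{-1}\xi_i|\quad(j\ne i).$$

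The smallest singular value of an $n\times P$ random sign matrix is below $x(\sqrt n-\sqrt{P-1})$ with probability at most $(Cx)^{n-P+1}+e^{-cn}$ [14]. So, with probability $1-o(1)$, we have $\|\mathsf M_i^{-1}\|\le CN/K^2$ for all $i$.

Since $\xi_j^{\mathsf T}\mathsf M_i^{-1}\xi_j\le1$, we have $\|\mathsf M_i^{-1}\xi_j\|^2\le\|\mathsf M_i^{-1}\|$. Hoeffding's inequality in the independent row $\xi_i$ gives, with probability $1-o(1)$,
$$\max_{i\ne j}\frac{|Q_{ij}|}{Q_{ii}}\le\frac{C\sqrt{N\ln N}}K\to0.$$

Let $\ell_\mu$ be the distance from pattern $\mu$ to the span of the others. Given that the others are linearly independent, $\ell_\mu^2$ has mean $K+1$ and variance at most $2(K+1)$. So $\sum_\mu\ell_\mu^2\le2PK$ with probability $1-o(1)$, and then
$$\operatorname{tr}\mathsf M_i^{-1}\ge\operatorname{tr}\mathsf M^{-1}=\sum_\mu\ell_\mu^{-2}\ge\frac N{4K}.$$
For a fixed positive matrix $\mathsf B$, the Hanson–Wright inequality [15] gives $\Pr(\xi^{\mathsf T}\mathsf B\xi\le\frac12\operatorname{tr}\mathsf B)\le2e^{-c\operatorname{tr}\mathsf B/\|\mathsf B\|}$. For $\mathsf B=\mathsf M_i^{-1}$ this is at most $2e^{-cK}$. Together with $\operatorname{tr}Q=K$, we obtain
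$$K/N\le\sigma^2\le8K/N$$
with probability $1-o(1)$. Choose $\theta$ with $C\theta^2\le\theta_0$, and then $c\le c_\theta/8$. Since $\chi^2<1/2$, Lemmas 3 and 4 give the theorem. ∎

*Proof of Theorem 2.* Take $p=\infty$ and $\bar y_j=Y$. A ball of radius 4 has at most $2D^4$ vertices, so we can choose a set $I$ of $m$ vertices at mutual distances at least 5. We have $\|W\|_2\le\|W\|_\infty=3/2$. The columns of $J$ indexed by $I$ have disjoint supports, so they form a matrix of norm at most $1/(2\sqrt D)$ in both $\ell^2$ and $\ell^\infty$. Thus (A1) holds for large $D$.

For $i\in I$, set $s_i=1$ and fix the signs of its neighbors so that $|\sum_jJ_{ij}s_j+\chi|\le1/D$. This is possible because $\chi<1/2$, and it gives the second condition in (A2). At most $N/D^3$ signs have been fixed, and each $j\in B$ has at most $\sqrt D+1$ fixed neighbors.

Choose the remaining signs uniformly. Call $j\in B$ bad if its free neighbors contribute more than $\theta_0/4$ in modulus to $(Js)_j$. This event has probability at most $2e^{-\theta_0^2D/8}$, and it is independent of all but at most $D^2$ of the other such events.

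The Lovász local lemma [16] states that if these probabilities are at most $x(1-x)^{D^2}$, then no bad event occurs with probability at least $(1-x)^N$. For large $D$ we may take $x=D^{-3}$. When no vertex is bad, the first condition in (A2) holds. The number of admissible sign vectors is therefore at least
$$2^{N-N/D^3}(1-D^{-3})^N\ge2^Ne^{-2N/D^3}.$$
Lemma 3 completes the proof. ∎

In conclusion, the network (3) can hold every sign fixed for all time while every nearby trajectory is chaotic, although the isolated unit is chaotic and does not freeze. The number of sign vectors that do so can grow at the maximal rate $\ln2$. In our construction the self-coupling supplies the freezing, and frustration between units supplies the chaos.

The theorems do not cover the simulations of Ref. [3]. The parameters differ, the load in Theorem 1 tends to one (as slowly as $1-c/\ln N$), and Theorem 2 requires self-feedback. We have not estimated the sizes of the basins or shown that the attractors are transitive. A proof at a fixed load such as $P=0.4N$, or for dense random matrices with zero diagonal, remains open.

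---

[1] M. Stern, H. Sompolinsky and L. F. Abbott, Phys. Rev. E **90**, 062710 (2014).

[2] Y. Peleg, M. Zigzag, W. Kinzel and I. Kanter, arXiv:1111.2213.

[3] Y. Peleg, W. Kinzel and I. Kanter, arXiv:1204.0528.

[4] B. Fernandez, J. Stat. Phys. **154**, 999 (2014); F. Sélley and P. Bálint, J. Stat. Phys. **164**, 858 (2016).

[5] A. L. Shilnikov, L. P. Shilnikov and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993); S. V. Gonchenko, I. I. Ovsyannikov, C. Simó and D. Turaev, ibid. **15**, 3493 (2005).

[6] M. J. Capiński, D. Turaev and P. Zgliczyński, Nonlinearity **31**, 5410 (2018), arXiv:1711.10404.

[7] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **77**, 17 (2008).

[8] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991).

[9] L. Personnaz, I. Guyon and G. Dreyfus, J. Phys. Lett. **46**, L359 (1985); I. Kanter and H. Sompolinsky, Phys. Rev. A **35**, 380 (1987).

[10] S. J. Schreiber, J. Differential Equations **148**, 334 (1998).

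[11] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993); R. F. Curtain and H. Zwart, *An Introduction to Infinite-Dimensional Linear Systems Theory* (Springer, 1995).

[12] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).

[13] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Theorems 3.1 and 6.7.

[14] M. Rudelson and R. Vershynin, Commun. Pure Appl. Math. **62**, 1707 (2009).

[15] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[16] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley, 2016), Lemma 5.1.1.
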